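\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\hs}{\mathsf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dhr}{D^{\rm HR}}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\mmse}{mmse}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Entropy-Constrained Distributed Quantization for Computing:
Exact High-Resolution Limits over All Quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Misra, Goyal, and Varshney found the best companding scalar quantizers for computing a function of separately encoded sources. We determine the high-resolution limit over \emph{all} measurable quantizers, in every dimension, under both marginal-entropy and joint-entropy (Slepian--Wolf) constraints. The function need only be piecewise smooth, and the source density need only be bounded and satisfy an overlap condition. The companding formula is the true optimum if and only if the function is equivalence-free outside a null set. Otherwise a positive amount of rate is saved, which we characterize exactly by a linearized problem. Binning equivalent values is optimal for independent sources but can be arbitrarily bad for dependent ones. Neither the smoothness nor the overlap condition can be dropped: for a continuously differentiable, equivalence-free function, companders can lose an unbounded factor, and without overlap the limit need not exist.
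\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{uppose} that $n$ sensors separately quantize dependent observations $X_1,\ldots,X_n$, and that a receiver estimates $g(X)=g(X_1,\ldots,X_n)$ from the indices under mean-squared error. Misra, Goyal, and Varshney \cite[Thm.~13]{MGV} showed that the best companding scalar quantizers with a total entropy of $R$ nats have distortion asymptotic to
\begin{equation}
\frac{n}{12}\exp\Big\{\frac2n\Big(\hs(X)+\sum_{j=1}^n\E\ln\gamma_j(X_j)-R\Big)\Big\}.
\label{eq:mgv}
\end{equation}
Here $\gamma_j^2(x)=\E[|\partial g/\partial x_j|^2\mid X_j=x]$. The term $\hs(X)$ is $\sum_jh(X_j)$ for separate entropy coding and $h(X_1,\ldots,X_n)$ for Slepian--Wolf coding.

That optimization ranges over sequences generated by fixed companders. A general quantizer may have disconnected cells whose arrangement changes with the rate. This paper determines how much such freedom is worth.

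\subsection{Summary of Main Contributions}
Let $D^*(R)$ be the least distortion over all distributed quantizers and decoders. Let $\Dhr(R)$ denote \eqref{eq:mgv}, or its analogue for vector observations. Our main result, Theorem~\ref{thm:limit}, is that
\[
D^*(R)\sim\Dhr(R+\sigma)\qquad\text{as }R\to\infty,
\]
where the \emph{saving} $\sigma\ge0$ is defined by a problem in which $g$ is replaced by its derivative. The function need not be monotonic or equivalence-free, and the density need not be continuous.

Theorem~\ref{thm:saving} evaluates the saving. It is zero exactly when $g$ is equivalence-free outside a null set. This supplies a converse to \eqref{eq:mgv} against all quantizers and identifies when that converse holds. For functions with equivalences, \cite[Sec.~VI]{MGV} recommends binning all equivalent values. We prove that this is optimal for independent sources, and also for scalar variable-rate coding when equivalent values have comparable sensitivities. In general it can lose arbitrarily many nats (Example~\ref{ex:fold}).

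One would like the same conclusions under only the hypotheses of \cite{MGV}, namely a Lipschitz function that is twice differentiable off a Jordan-null set, and a continuous density on the cube. Theorems~\ref{thm:spiral} and~\ref{thm:nolimit} show that they are false in that generality.

\subsection{Related Work}
The closest work is \cite{MGV}, from which we take the model, the sensitivity profiles, and the idea of functional equivalence. Its Theorem~14 shows that a \emph{fixed} non-injective compander is suboptimal for an equivalence-free function. Vector quantization is left there as future work. Sun, Misra, and Goyal \cite{SMG} treated simpler decoders, unbounded supports, and vector-valued functions, again for scalar companders. Ang, Kim, and Pilanci \cite{AKP} optimized over fixed-rate scalar quantizers for matrix multiplication, with a decoder that multiplies the reconstructions. We consider entropy constraints only.

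For one source and ordinary squared error, the entropy-constrained limit is due to Gish and Pierce \cite{GP} and Zador \cite{Zador}, with a general proof by Gray, Linder, and Li \cite{GLL}. We use their theorem and their idea of reducing to uniform distributions on small cubes. The log-determinant of a sensitivity matrix appears in the work of Linder, Zamir, and Zeger \cite{LZZ}. High-resolution distributed coding of the sources themselves is studied in \cite{ZB,RRAG}.

Our linearized problem is a distributed, fixed-dimension instance of coding with distortion side information, introduced by Martinian, Wornell, and Zamir \cite{MWZ}. The idea of sharing codewords among different distortion weights is theirs. The modular indices in Appendix~\ref{app:nolimit} follow K\"orner and Marton \cite{KM}.

\subsection{Structure of Paper}
Section~\ref{sec:ordinary} recalls what we need about ordinary quantization. Section~\ref{sec:multi} states the main theorems, and Section~\ref{sec:analysis} contains the analysis. Examples follow in Section~\ref{sec:examples}, and counterexamples in Section~\ref{sec:sharp}. Longer proofs are in the appendices.

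\section{Ordinary Entropy-Constrained Quantization}
\label{sec:ordinary}
Entropies are in nats, and $\sim$ means that a ratio tends to one. We write $\mmse(Y\mid V)=\E|Y-\E[Y\mid V]|^2$ and $|u|_G^2=u^\top Gu$. The letters $c$ and $C$ denote positive constants that may change from line to line.

We use the following case of Zador's theorem \cite{GLL}. For each $k$ there is a constant $b_k$ such that, for every bounded $Y\in\R^k$ with finite differential entropy,
\[
\lim_{R\to\infty}e^{2R/k}\inf_{q:\,H(q(Y))\le R}\mmse(Y\mid q(Y))=kb_k\,e^{2h(Y)/k}.
\]
It is known that $b_1=1/12$ and $b_k\ge1/(2\pi e)$.

\begin{lemma}
\label{lem:zador}
Let $U$ be uniform on $[0,1)^k$, let $G\succ0$, and write $\hat U=\E[U\mid q(U)]$. Every quantizer $q$ satisfies
\begin{equation}
\E|U-\hat U|_G^2\ge kb_k(\det G)^{1/k}e^{-2H(q(U))/k}.
\label{eq:zlower}
\end{equation}
For every $\eta>0$ and all small $\tau>0$, some quantizer $q_G$ satisfies
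\begin{equation}
H(q_G(U))\le k\ln(1/\tau)+\tfrac12\ln\det G,\qquad
\E|U-\hat U|_G^2\le(1+\eta)kb_k\tau^2.
\label{eq:zupper}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Zador's theorem for $Y=G^{1/2}U$ gives \eqref{eq:zupper}. Repeating $q$ on $l^k$ subcubes adds $k\ln l$ to its entropy and divides its error by $l^2$. Letting $l\to\infty$ gives \eqref{eq:zlower}.
\end{IEEEproof}

\section{Multivariate Functional Quantization without Companding}
\label{sec:multi}
\subsection{Definitions}
Let $n\ge2$, $k\ge1$, and $N=nk$. Each $X_j$ takes values in $[0,1]^k$, the vector $X$ has density $f$, and $g$ maps $[0,1]^N$ to a Euclidean space. The setting of \cite{MGV} is $k=1$.

When $j$ is fixed, we write an argument as $(x,y)$, where $x$ is the $j$th variable and $y$ collects the others. Thus $f(y\mid x)=f(x,y)/f_j(x)$ is the conditional density of $X_{-j}$ given $X_j=x$. Let $g_j$ be the Jacobian of $g$ in the $j$th variable. The $j$th \emph{sensitivity matrix} is
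\[
\Gamma_j(x)=\int g_j(x,y)^\top g_j(x,y)f(y\mid x)\,dy .
\]

To treat both rate constraints at once, fix a partition $\mathcal S$ of $\{1,\ldots,n\}$. For $n$-tuples of random variables put
\[
\Hs(M)=\sum_{S\in\mathcal S}H(M_S),\qquad
\Hs(M\mid T)=\sum_{S\in\mathcal S}H(M_S\mid T_S),\qquad
\hs(X)=\sum_{S\in\mathcal S}h(X_S).
\]
The partition into singletons gives the \emph{variable-rate} constraint, and the partition with one block gives the \emph{Slepian--Wolf} constraint.

A \emph{distributed quantizer} $Q$ consists of arbitrary Borel maps $Q_j:[0,1]^k\to\N$. With $M_j=Q_j(X_j)$, set
\[
D(Q)=\mmse(g(X)\mid M),\qquad D^*(R)=\inf\{D(Q):\Hs(M)\le R\}.
\]
We compare $D^*$ with
\begin{equation}
\Dhr(R)=Nb_k\exp\Big\{\frac2N\Big(\hs(X)+\frac12\sum_j\E\ln\det\Gamma_j(X_j)-R\Big)\Big\},
\label{eq:dhr}
\end{equation}
which equals \eqref{eq:mgv} when $k=1$.

\begin{definition}
Let $\X_j$ be the support of $X_j$, and let $\X_{-j}=\prod_{i\ne j}\X_i$. Points $x,x'\in\X_j$ are \emph{equivalent} if $g(x,y)=g(x',y)$ for all $y\in\X_{-j}$. Let $\pi_j(x)$ be the lexicographically least point equivalent to $x$. The \emph{reduced source} is $T=(T_1,\ldots,T_n)$, where $T_j=\pi_j(X_j)$. We call $g$ \emph{essentially equivalence-free} if each $X_j$ is almost surely a function of $T_j$.
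\end{definition}

For continuous $g$ the equivalence relation is closed, so $\pi_j$ is well defined and Borel. Replacing one variable at a time shows that $g(X)=g(T)$.

\subsection{Problem Statement}
We seek the asymptotics of $D^*(R)$. Define
\[
v_j(x,x')=\int\min\{f(y\mid x),f(y\mid x')\}\,|g(x,y)-g(x',y)|^2\,dy .
\]
Our assumptions are as follows.
\begin{enumerate}
\item[EC1.] The density $f$ is bounded. The function $g$ is Lipschitz, and at each point it equals one of finitely many \emph{pieces}, which are functions on the cube with H\"older continuous first derivatives.
\item[EC2.] $\E\ln\det\Gamma_j(X_j)>-\infty$ for each $j$.
\item[EC3.] For each $j$, any two points $x,x'$ in some set of probability one satisfy the following. If they are not equivalent, then $v_j(x,x')>0$. If they are equivalent, then the laws $f(\cdot\mid x)$ and $f(\cdot\mid x')$ have the same null sets.
\end{enumerate}

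Condition EC1 admits smooth functions and their maxima, minima, and medians. Condition EC2 says only that \eqref{eq:dhr} is not zero. The overlap condition EC3 holds for every continuous $g$ if the sources are independent or if $f>0$ almost everywhere. It also holds, whatever the support, if $g$ is equivalence-free in the sense of \cite{MGV}, since that property says that $v_j(x,x')>0$ for $x\ne x'$.

\subsection{The Linearized Problem}
\begin{lemma}
\label{lem:reduced}
Assume EC1--2. Then $T$ has a density, and $g_j(T)=g_j(T_j,X_{-j})$ almost surely. There are $\N$-valued \emph{labels} $A_j=A_j(X_j)$ such that $X_j$ is almost surely a function of $(T_j,A_j)$. With
\[
\Lambda_j=\E[g_j(T)^\top g_j(T)\mid X_j],
\]
the following identity holds, and all its terms are finite:
\begin{equation}
\hs(T)+\frac12\sum_j\E\ln\det\Lambda_j=\hs(X)+\frac12\sum_j\E\ln\det\Gamma_j(X_j)-\Hs(X\mid T).
\label{eq:change}
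\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:reduced}.
\end{IEEEproof}

At high resolution, one may think of $T$ as a coarse position known to the decoder. What remains to be described is a uniformly distributed fine position.

\begin{definition}
Let $U_1,\ldots,U_n$ be uniform on $[0,1)^k$, independent of each other and of $X$, and let $Z=\sum_jg_j(T)U_j$. A \emph{linearized code} is a tuple of $\N$-valued variables $V_j=q_j(X_j,U_j)$ with $\Hs(V\mid T)<\infty$. Set
\begin{equation}
\Theta=\inf_V\ \mmse(Z\mid T,V)\,e^{2\Hs(V\mid T)/N},\qquad
\Theta_0=Nb_k\exp\Big\{\frac1N\sum_j\E\ln\det\Lambda_j\Big\}.
\label{eq:theta}
\end{equation}
The \emph{saving} is $\sigma=\Hs(X\mid T)-\frac N2\ln(\Theta/\Theta_0)$.
\end{definition}

\subsection{The Distortion-Rate Functions}
\begin{theorem}
\label{thm:limit}
Under EC1--3,
\[
\lim_{R\to\infty}e^{2R/N}D^*(R)=\Theta\,e^{2\hs(T)/N}.
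\]
Equivalently, by \eqref{eq:change}, $D^*(R)\sim\Dhr(R+\sigma)$. Under EC1--2 alone, the upper limit is at most this value and the lower limit is positive.
\end{theorem}

To evaluate $\sigma$, put
\[
\bar\Lambda_j=\E[\Lambda_j\mid T_j],\qquad
\Delta=\frac12\sum_j\E\big[\ln\det\bar\Lambda_j-\ln\det\Lambda_j\big]\ge0 .
\]
Thus $\Delta$ measures how much the sensitivity varies among equivalent values.

\begin{theorem}
\label{thm:saving}
Assume EC1--2.
\begin{enumerate}
\item[(a)] $\max\{0,\Hs(X\mid T)-\Delta\}\le\sigma\le\Hs(X\mid T)$.
\item[(b)] Under EC3, $\sigma=0$ if and only if $g$ is essentially equivalence-free. Hence $D^*(R)\sim\Dhr(R)$ exactly in this case.
\item[(c)] If the sources are independent, then $\sigma=\sum_jH(X_j\mid T_j)$.
\item[(d)] For $k=1$ and the variable-rate constraint, suppose that $\frac13\le\Lambda_j/\bar\Lambda_j\le\frac32$ almost surely for each $j$. Then $\sigma=\sum_jH(X_j\mid T_j)-\Delta$.
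\end{enumerate}
\end{theorem}

\section{High-Resolution Analysis}
\label{sec:analysis}
Conditions EC1--2 are assumed throughout this section. For a grid size $s>0$, split the reduced source into coarse and fine parts:
\[
B_j=\lfloor T_j/s\rfloor,\qquad W_j=T_j/s-B_j .
\]
The quantity $H(B_S)+k|S|\ln s$ is the differential entropy of the density of $T_S$ averaged over grid cubes. Jensen's inequality, Lebesgue differentiation, and Fatou's lemma therefore give
\begin{equation}
\hs(T)\le\Hs(B)+N\ln s\le\hs(T)+o(1)\qquad(s\to0).
\label{eq:grid}
\end{equation}
We also use the following approximation fact. For any random vector $\xi$, a bounded function of $(T_S,\xi)$ is an $L^2$ limit, as $s\to0$, of functions of $(B_S,\xi)$. This holds because uniformly continuous functions are dense in $L^2$.

\subsection{Connecting Quantizers to Linearized Codes}
\begin{lemma}
\label{lem:transfer}
Fix $m$. For Borel maps $\phi_j$ into $\{1,\ldots,m\}$, let $V_j=\phi_j(B_j,A_j,W_j)$ and $V_j'=\phi_j(B_j,A_j,U_j)$. As $s\to0$, uniformly in the maps,
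\[
\Hs(V\mid B)=\Hs(V'\mid B)+o(1),\qquad
s^{-2}\mmse(g(X)\mid B,V)=\mmse(Z\mid B,V')+o(1).
\]
\end{lemma}
\begin{IEEEproof}
The grid averages of the density of $(T,A)$ converge to it in $L^1$. Hence the laws of $(B,A,W)$ and $(B,A,U)$ differ by $o(1)$ in total variation.

Conditional entropy is a minimum expected logarithmic loss. Mixing a predictor with the uniform distribution, with weight $\eta$, bounds its loss by $\ln(m^n/\eta)$ and adds at most $-\ln(1-\eta)$. This proves the first assertion.

Let $\bar g=\E[Dg(T)\mid B]$. By Rademacher's theorem, bounded convergence, and the approximation fact,
\[
s^{-1}\big(g(T)-g(sB)\big)-\bar gW\to0,\qquad Z-\bar gU\to0\qquad\text{in }L^2 .
\]
It therefore suffices to compare $\mmse(\bar gW\mid B,V)$ with $\mmse(\bar gU\mid B,V')$. Estimators may be taken bounded, so these are minima of the same bounded loss under two laws at distance $o(1)$.
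\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:limit}]
Let $V^0$ be a linearized code. Replacing $V^0_j$ by $\min(V^0_j,m)$ does not increase its rate, and by martingale convergence its distortion is recovered as $m\to\infty$. We may thus assume that its alphabets are finite. Write $r=\Hs(V^0\mid T)$ and $d=\mmse(Z\mid T,V^0)$.

The approximation fact, applied to the indicators of the values of $V^0_j$, gives maps $\phi_j$ with $\P(V'\ne V^0)\to0$. Applied to the conditional probabilities of $V^0_S$ given $T_S$ and to $\E[Z\mid T,V^0]$, it then gives
\[
\Hs(V'\mid B)\le r+o(1),\qquad\mmse(Z\mid B,V')\le d+o(1).
\]
By Lemma~\ref{lem:transfer} and \eqref{eq:grid}, the quantizer $M_j=(B_j,V_j)$ has rate at most $\hs(T)-N\ln s+r+o(1)$ and distortion at most $s^2(d+o(1))$. Since $s$ varies continuously,
\[
\limsup_{R\to\infty}e^{2R/N}D^*(R)\le d\,e^{2(r+\hs(T))/N}.
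\]
Take the infimum over $V^0$.
\end{IEEEproof}

\subsection{Localization of Arbitrary Quantizers}
For the converse we show that revealing $B$ to the decoder costs almost no entropy. A small error probability does not suffice, because Fano's inequality would multiply it by $\ln(1/s)$. The next two lemmas remove this factor.

Call $t\in[0,1]^k$ \emph{generic} for variable $j$ if, for almost every $y$, the function $g$ is differentiable at $(t,y)$ and has the same value and derivative there as one of its pieces. Almost every $t$ is generic, since Lipschitz maps have equal derivatives almost everywhere on the set where they agree \cite{EG}.

\begin{lemma}
\label{lem:packing}
There is a constant $C$, depending only on $g$, with the following property. Let $\ell\ge1$, $r\ge0$, and let $\psi$ be a Borel function of $y$. Consider the generic points $t$ for which some probability density $\nu\le e^\ell$, possibly depending on $t$, satisfies
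\[
\int g_j(t,y)^\top g_j(t,y)\,\nu(y)\,dy\succeq e^{-\ell}I,\qquad
\int|g(t,y)-\psi(y)|^2\nu(y)\,dy\le r^2 .
\]
These points are covered by at most $e^{C\ell}$ closed balls of radius $e^{C\ell}r$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:packing}.
\end{IEEEproof}

Given a quantizer, let $\psi_i(y)$ be the optimal decoder's output when $M_j=i$ and $X_{-j}=y$. Define the conditional distortion
\[
d_j(x)=\int|g(x,y)-\psi_{Q_j(x)}(y)|^2f(y\mid x)\,dy .
\]
Then $\E\,d_j(X_j)=D(Q)$, and
\begin{equation}
Q_j(x)=Q_j(x')\quad\Longrightarrow\quad v_j(x,x')\le2d_j(x)+2d_j(x').
\label{eq:samecell}
\end{equation}

\begin{lemma}
\label{lem:fano}
There is a nondecreasing function $\omega:[0,1]\to[0,\infty)$, with $\omega(\delta)\to0$ as $\delta\to0$, such that the following holds. If $D(Q)\le\eps^2$, $s\ge\eps$, and $M_j$ determines $B_j$ outside an event $E$, then
\[
H(B_j\mid M_j)\le\omega(\P(E)).
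\]
\end{lemma}
\begin{IEEEproof}
Let $\ell_1$ be the least positive integer with $\Lambda_j\succeq e^{-\ell_1}I$ and $\|f\|_\infty\le e^{\ell_1}f_j(X_j)$. It does not depend on $Q$. It is integrable, because $\Lambda_j$ is bounded and both $\ln\det\Lambda_j$ and $\ln f_j(X_j)$ are integrable. Put
\[
\ell=\ell_1+\big\lceil d_j(X_j)^{1/2}/\eps\big\rceil .
\]
Apply Lemma~\ref{lem:packing} with $t=T_j$, $\nu=f(\cdot\mid X_j)$, $\psi=\psi_{M_j}$, and $r=\ell\eps$. Since $s\ge\eps$, the index $B_j$ has at most $e^{C\ell}$ possible values given $(M_j,\ell)$. The entropy of a positive integer variable is at most its mean, as comparison with the geometric law $2^{-i}$ shows. Therefore
\[
H(B_j\mid M_j)\le H(\one_E)+\P(E)H(\ell,B_j\mid M_j,E)\le H(\one_E)+C\,\E[\ell\one_E].
\]
By the Cauchy--Schwarz inequality, $\E[\ell\one_E]\le\E[(\ell_1+1)\one_E]+\P(E)^{1/2}$. This is bounded, and it tends to zero with $\P(E)$ uniformly in $Q$, $s$, and $\eps$.
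\end{IEEEproof}

The overlap condition enters through the following lemma.

\begin{lemma}
\label{lem:separation}
Under EC3, for each $\delta>0$ there are $\kappa>0$ and a Borel set $F$ with $\P(X_j\in F)\ge1-\delta$ such that
\[
v_j(x,x')\ge\kappa|\pi_j(x)-\pi_j(x')|^2\qquad\text{for all }x,x'\in F.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:separation}.
\end{IEEEproof}

\subsection{The Converse}
A \emph{$\theta$-sequence} is a sequence of quantizers, indexed by $\eps\to0$, with
\[
D(Q)\le\eps^2,\qquad\Hs(M)\le\tfrac N2\ln(\theta/\eps^2).
\]
One exists for every $\theta>\liminf e^{2R/N}D^*(R)$. For such a sequence we take $s=L\eps$ with $L\ge1$. By \eqref{eq:grid},
\begin{equation}
0\le\Hs(M\mid B)=\Hs(M)-\Hs(B)+\Hs(B\mid M)\le\tfrac N2\ln(\theta L^2)-\hs(T)+\sum_jH(B_j\mid M_j).
\label{eq:budget}
\end{equation}
The last sum is at most $n\omega(1)$. Also $I(X_j;X_{-j})\le-h(X)\le\ln\|f\|_\infty$. Hence, for fixed $L$,
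\begin{equation}
H(M_j\mid B_j)\le\Hs(M\mid B)+I(X_j;X_{-j})=O(1).
\label{eq:bounded}
\end{equation}
Call the sequence \emph{localized} if $\lambda_L=\limsup_{\eps\to0}\sum_jH(B_j\mid M_j)$ tends to zero as $L\to\infty$.

\begin{lemma}
\label{lem:converse}
If a localized $\theta$-sequence exists, then $\theta\ge\Theta e^{2\hs(T)/N}$.
\end{lemma}
\begin{IEEEproof}
Fix $L$ and $m\ge2$. Given $B_j$, rank the values of $M_j$ by decreasing conditional probability. Let $V_j$ be the minimum of $m$ and the rank of $M_j$. Then $\Hs(V\mid B)\le\Hs(M\mid B)$. A value of rank at least $m$ has conditional probability at most $1/m$, so \eqref{eq:bounded} gives $\P(V_j=m)\le C_L/\ln m$.

If every $V_j<m$, then $(B,V)$ determines $M$. Otherwise the estimate $g(sB)$ has error $O(s)$. Thus
\[
s^{-2}\mmse(g(X)\mid B,V)\le L^{-2}+C_L/\ln m .
\]
Each $V_j$ is a function of $X_j$, and hence of $(B_j,A_j,W_j)$. Lemma~\ref{lem:transfer} produces a linearized code $V'$ with asymptotically the same rate and normalized distortion. Conditioning on $T$ in place of $B$ can only reduce both. Using \eqref{eq:budget} and letting $\eps\to0$, we obtain
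\[
\Theta\le\big(L^{-2}+C_L/\ln m\big)\,\theta L^2e^{2(\lambda_L-\hs(T))/N}.
\]
Let $m\to\infty$ and then $L\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{thm:limit}]
Without EC3, \eqref{eq:budget} with $L=1$ bounds $\theta$ away from zero. Under EC3, it suffices to show that every $\theta$-sequence is localized.

Fix $j$ and $\delta\in(0,1/3)$, take $F$ and $\kappa$ from Lemma~\ref{lem:separation}, and put $K=2/\sqrt{\kappa\delta}$. Call $x$ \emph{good} if $x\in F$, $d_j(x)\le\eps^2/\delta$, and $\pi_j(x)$ is farther than $K\eps$ from the faces of its grid cube. By \eqref{eq:samecell}, two good points in one quantizer cell have representatives within $K\eps$ of each other. So $M_j$ determines $B_j$ when $X_j$ is good.

Since $W_j$ is asymptotically uniform, the probability that $X_j$ is not good is at most $2\delta+2kK/L+o(1)$. For all large $L$, Lemma~\ref{lem:fano} gives $\limsup_{\eps\to0}H(B_j\mid M_j)\le\omega(3\delta)$. As $\delta$ is arbitrary, the sequence is localized.
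\end{IEEEproof}

\subsection{Evaluation of the Saving}
\label{sec:evaluation}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:saving}]
Consider any linearized code, and let $r_j(x)=H(V_j\mid X_j=x)$. Given $X$, the pairs $(U_j,V_j)$ are independent, so $\Hs(V\mid T)\ge\sum_j\E\,r_j(X_j)$. Revealing $X$ to the decoder, and then using \eqref{eq:zlower} and Jensen's inequality, gives
\begin{align}
\mmse(Z\mid T,V)&\ge\sum_j\E\big|U_j-\E[U_j\mid X_j,V_j]\big|^2_{\Lambda_j}\label{eq:genie}\\
&\ge kb_k\sum_j\E\big[(\det\Lambda_j)^{1/k}e^{-2r_j(X_j)/k}\big]\ \ge\ \Theta_0e^{-2\Hs(V\mid T)/N}.\nonumber
\end{align}
Hence $\Theta\ge\Theta_0$, which is the upper bound in (a).

For the lower bounds we construct two codes. In both, encoder $j$ applies the quantizer $q_{G_j}$ of \eqref{eq:zupper} to $U_j$, where $G_j$ is a finite-valued positive definite random matrix.
\begin{itemize}
\item In the \emph{folded code}, $G_j$ is a function of $T_j$ with $\bar\Lambda_j\preceq G_j\preceq\bar\Lambda_j+\eta I$, and $V_j$ is the cell index.
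\item In the \emph{unfolded code}, $G_j$ is a function of $X_j$ with $\Lambda_j\preceq G_j\preceq\Lambda_j+\eta I$, and $V_j$ consists of $A_j$ and the cell index.
\end{itemize}
The decoder outputs $\sum_jg_j(T)\hat U_j$, where $\hat U_j$ is the centroid of the cell. Given $X$, the errors $U_j-\hat U_j$ are independent and centered. So in both codes the distortion is at most $(1+\eta)Nb_k\tau^2$. The rate is at most
\[
N\ln(1/\tau)+\tfrac12\sum_j\E\ln\det G_j,
\]
plus $\Hs(A\mid T)=\Hs(X\mid T)$ for the unfolded code. Letting $\eta\to0$ gives $\Theta\le\Theta_0e^{2\Delta/N}$ and $\Theta\le\Theta_0e^{2\Hs(X\mid T)/N}$. This proves (a).

For independent sources, $\Lambda_j$ is a function of $T_j$, so $\Delta=0$ and (c) follows. The ``if'' part of (b) also follows from (a). The ``only if'' part is proved in Appendix~\ref{app:strict}, and (d) in Appendix~\ref{app:fold}.
\end{IEEEproof}

\section{Examples}
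\label{sec:examples}
\begin{example}[Maximum and median]
For the uniform source on $[0,1]^n$, the maximum and the median satisfy EC1--3 and have no equivalences. The entropy-constrained distortions computed in \cite[Sec.~V]{MGV} are therefore optimal over all scalar quantizers. For the maximum, $D^*(R)\sim\frac n{12}e^{1-n}e^{-2R/n}$. \hfill$\Box$
\end{example}

\begin{example}[Blocks of samples]
Take an essentially equivalence-free scalar model satisfying EC1--3. Let each encoder quantize $k$ independent samples jointly, with $g$ applied samplewise. The block model inherits the assumptions, and $\Gamma_j$ is diagonal with entries $\gamma_j^2$. At equal rate per sample, the optimal distortion per sample is asymptotic to $12b_k$ times \eqref{eq:mgv}. Thus, for each fixed $k$, the best vector quantizers gain exactly the space-filling advantage, which is at most $\pi e/6$, or about $1.53$~dB. \hfill$\Box$
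\end{example}

\begin{example}[Binning equivalent values]
\label{ex:fold}
Let $k=1$ and
\[
g(x_1,x_2)=\min(x_1,1-x_1)\max(2x_2-1,0)+x_2 .
\]
For $0<p<1$, let $f=2(1-p)$ on the two diagonal quadrants of the square and $f=2p$ on the other two. Then $T=(\min(X_1,1-X_1),X_2)$ is uniform on $[0,\frac12]\times[0,1]$, and $H(X_1\mid T_1)=\ln2$. The ratio $\Lambda_1/\bar\Lambda_1$ equals $2p$ for $X_1<\frac12$ and $2(1-p)$ for $X_1>\frac12$.

Consider variable-rate coding. Quantizers that always bin $x_1$ with $1-x_1$ are quantizers of $T$. By Theorems~\ref{thm:limit} and~\ref{thm:saving} applied to that source, the best of them save
\[
\ln2-\Delta=\tfrac14\ln\big(64p(1-p)\big)
\]
nats relative to \eqref{eq:mgv}. By Theorem~\ref{thm:saving}(d), this is exactly optimal for $\frac14\le p\le\frac34$. It tends to $-\infty$ as $p\to0$, although $\sigma>0$ for every $p$. When $p(1-p)\le1/64$, both the regular companders and the fully binned companders are strictly suboptimal. \hfill$\Box$
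\end{example}

\section{Rough Functions and Non-Overlapping Sources}
\label{sec:sharp}
In this section $n=2$ and $k=1$. Both results hold for either rate constraint. The first shows that H\"older continuity of the derivative in EC1 cannot be weakened to continuity.

\begin{theorem}
\label{thm:spiral}
For the uniform source there is an equivalence-free function $g\in C^1([0,1]^2)$, analytic for $x_1>0$, for which EC2--3 hold and
\[
D^*(R)/\Dhr(R)\to0 .
\]
\end{theorem}
\begin{IEEEproof}
Define a spiral by $z(0)=0$ and $z(x)=x^4e^{-1/x^2}\exp(ie^{1/x^2})$, and put
\[
g(x_1,x_2)=\operatorname{Re}\big(z(x_1)e^{2\pi ix_2}\big)+3x_2 .
\]
We have $|z'(x)|^2=\big(\frac{d}{dx}|z(x)|\big)^2+4x^2$, which tends to zero as $x\to0$. So $g\in C^1$. The modulus $|z|$ is strictly increasing and $g_2\ge3-2\pi/e>0$, so $g$ is equivalence-free. Since also $\Gamma_1(x)=|z'(x)|^2/2\ge2x^2$, conditions EC2--3 hold.

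For small $\eps$, let $a=(\ln(1/\eps))^{-1/2}$. Then $|z|\le\eps$ on $[0,a]$. Give $X_1$ a single cell on $[0,a]$ and $\lceil1/\eps\rceil$ equal cells on $(a,1]$. Give $X_2$ a total of $\lceil1/\eps\rceil$ equal cells. The distortion is $O(\eps^2)$, and the rate is at most $R=(2-a)\ln(1/\eps)+C$. Every large $R$ arises in this way, and
\[
e^RD^*(R)\le C\eps^a=Ce^{-\sqrt{\ln(1/\eps)}}\to0 .
\]
\end{IEEEproof}

This function meets the smoothness hypotheses of \cite{MGV}. There is no conflict with the theorems of that paper, since the large cell depends on the rate. The second result shows that EC3 cannot be removed by changing the constant.

\begin{theorem}
\label{thm:nolimit}
Let $g(x_1,x_2)=\cos2\pi(x_1-x_2)$. There is a continuous density with uniform marginals for which EC1--2 hold and $e^RD^*(R)$ has no limit.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:nolimit}.
\end{IEEEproof}

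\section{Summary}
For piecewise smooth functions of overlapping sources, the optimal entropy-constrained distortion is asymptotically the companding formula shifted by $\sigma$ nats, and $\sigma=0$ exactly for essentially equivalence-free functions. When equivalences and strong dependence occur together, \eqref{eq:theta} characterizes $\sigma$, but we have no closed form for it. Our limits are taken at fixed dimension $k$. We have not studied the faster decay that is possible when EC2 fails.

\appendices
\section{Proof of Lemma~\ref{lem:packing}}
\label{app:packing}
For a tuple $(y_1,\ldots,y_k)$, write
\[
\Phi(t)=(g(t,y_1),\ldots,g(t,y_k)),\qquad\Psi=(\psi(y_1),\ldots,\psi(y_k)).
\]
Fix a point $t$ as in the lemma, and draw the $y_i$ independently from its density $\nu$. Expand $\det(D\Phi^\top D\Phi)$ by the Cauchy--Binet formula, and keep only the squared minors that use one row from each of the $k$ blocks. By independence their sum has mean $k!\det\int g_j^\top g_j\,\nu$. Hence
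\[
\E\det\big(D\Phi(t)^\top D\Phi(t)\big)\ge e^{-k\ell}.
\]
Since $D\Phi$ is bounded, there is a constant $C_1$ such that, with probability at least $e^{-C_1\ell}$, the least singular value of $D\Phi(t)$ is at least $e^{-C_1\ell}$. By Markov's inequality there is a constant $C_2$ such that $|\Phi(t)-\Psi|\le e^{C_2\ell}r$, except with probability at most $\frac12e^{-C_1\ell}$.

Say that a tuple \emph{certifies} $t$ if both bounds hold and $g$ agrees to first order with a piece at each $(t,y_i)$. Since $\nu\le e^\ell$, the tuples that certify $t$ have Lebesgue measure at least $\frac12e^{-(C_1+k)\ell}$.

Now fix a tuple. If there are $J$ pieces, choosing one for each $y_i$ gives $J^k$ maps of $t$ with uniformly H\"older derivatives. Divide $[0,1]^k$ into at most $e^{C_3\ell}$ cubes on which each of these derivatives varies by at most $\frac12e^{-C_1\ell}$. If two certified points $t,t'$ lie in one cube and use the same pieces, then
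\[
\tfrac12e^{-C_1\ell}|t-t'|\le|\Phi(t)-\Phi(t')|\le2e^{C_2\ell}r .
\]
Consider a set of points as in the lemma whose mutual distances exceed $4e^{(C_1+C_2)\ell}r$. Each tuple certifies at most $J^ke^{C_3\ell}$ of them. Integrating over all tuples shows that the set has at most $2J^ke^{(C_1+C_3+k)\ell}$ points. A maximal such set supplies the centers of the required balls. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:reduced}}
\label{app:reduced}
\emph{Labels.} Let $\rho(x,x')=\max_{y\in\X_{-j}}|g(x,y)-g(x',y)|$. For almost every value $x$ of $X_j$, we have $\Gamma_j(x)\succ0$ and, by dominated convergence,
\[
\rho(x,x')^2\ge\int|g(x,y)-g(x',y)|^2f(y\mid x)\,dy=|x-x'|^2_{\Gamma_j(x)}+o(|x-x'|^2).
\]
So $X_j$ almost surely lies in one of the closed sets
\[
E_l=\{x\in\X_j:\rho(x,x')\ge|x-x'|/l\text{ for all }x'\in\X_j\text{ with }|x-x'|<1/l\}.
\]
By Lusin's theorem, choose disjoint compact sets $K_a$, $a\in\N$, of total probability one, such that $\pi_j$ is continuous on each, and each lies in some $E_l$ and has diameter less than $1/l$. Set $A_j=a$ on $K_a$. For $x,x'\in K_a$,
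\[
|x-x'|\le l\rho(x,x')=l\rho(\pi_j(x),\pi_j(x'))\le Cl\,|\pi_j(x)-\pi_j(x')|.
\]
Thus the restriction of $\pi_j$ to $K_a$ has a Lipschitz inverse $\chi_{j,a}$, and $X_j=\chi_{j,A_j}(T_j)$. Extend $\chi_{j,a}$ to a Lipschitz map from $\R^k$ to the cube, and put $J_j=D\chi_{j,A_j}(T_j)$.

\emph{Change of variables.} By the area formula \cite{EG}, for every set $S$ of indices the pair $(T_S,A_S)$ has a density, and almost surely
\begin{equation}
f_{T_S}(T_S)\,\P(A_S\mid T_S)=f_{X_S}(X_S)\prod_{j\in S}|\det J_j| .
\label{eq:area}
\end{equation}
In the same way, $(T_j,X_{-j})$ has a density. The maps $g(t)$ and $g(\chi_{1,a_1}(t_1),\ldots,\chi_{n,a_n}(t_n))$ agree on the product of the original domains, so their derivatives agree almost everywhere there. The same applies to $g(t_j,y)$ and $g(\chi_{j,a}(t_j),y)$ for $y\in\X_{-j}$. Since $g$ is almost surely differentiable at $X$, the chain rule gives
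\begin{equation}
g_j(T)=g_j(X)J_j=g_j(T_j,X_{-j}),\qquad\Lambda_j=J_j^\top\Gamma_j(X_j)J_j .
\label{eq:chain}
\end{equation}

\emph{Finiteness.} Let $\ell_0$ be the least positive integer with $\Gamma_j(X_j)\succeq e^{-\ell_0}I$ and $\|f\|_\infty\le e^{\ell_0}f_j(X_j)$. It is integrable by EC1--2. Apply Lemma~\ref{lem:packing} with $t=X_j$, $\nu=f(\cdot\mid X_j)$, $\psi=g(T_j,\cdot)$, and $r=0$. Given $(T_j,\ell_0)$, the variable $X_j$ has at most $e^{C\ell_0}$ values. Hence
\[
H(A_j\mid T_j)=H(X_j\mid T_j)\le H(\ell_0)+C\,\E\ell_0<\infty .
\]
By \eqref{eq:area} with $S=\{j\}$, the variables $\ln f_{T_j}(T_j)$ and $\ln|\det J_j|$ therefore differ by an integrable variable. The first has integrable negative part, because $T_j$ is bounded. The second has integrable positive part, by \eqref{eq:chain}, EC2, and the boundedness of $\Lambda_j$. So both are integrable. Taking expected logarithms in \eqref{eq:area}, summing over $S\in\mathcal S$, and using \eqref{eq:chain} proves \eqref{eq:change}. \hfill$\blacksquare$

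\section{Proof of Lemma~\ref{lem:separation}}
\label{app:separation}
Write $\pi=\pi_j$. By Lemma~\ref{lem:reduced}, for almost every value $x$ of $X_j$, the point $\pi x$ is generic, $f(\cdot\mid x)$ is carried by $\X_{-j}$, and
\begin{equation}
\int g_j(\pi x,y)^\top g_j(\pi x,y)f(y\mid x)\,dy\succ0 .
\label{eq:positive}
\end{equation}
By Lusin's theorem there is a compact set $K$ of such points, contained in the set of EC3 and of probability greater than $1-\delta$, on which $\pi$ and the map $x\mapsto f(\cdot\mid x)\in L^1$ are continuous. Then $v_j$ is continuous on $K\times K$. The sets
\[
F_l=\{x\in K:v_j(x,x')\ge|\pi x-\pi x'|^2/l\text{ for all }x'\in K\}
\]
are closed and increasing. It suffices to show that their union is $K$.

Suppose that $x\in K$ lies in none of them. Choose $x_l\in K$ with $v_j(x,x_l)<|\pi x-\pi x_l|^2/l$. Along a subsequence, $x_l\to x'$ and the unit vectors $(\pi x_l-\pi x)/|\pi x_l-\pi x|$ converge to some $u$. By continuity $v_j(x,x')=0$. Condition EC3 then makes $x$ and $x'$ equivalent, so $\pi x_l\to\pi x$.

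In the integral defining $v_j(x,x_l)$, we may evaluate $g$ at $\pi x$ and $\pi x_l$. Divide by $|\pi x-\pi x_l|^2$ and pass to the limit. The difference quotients are bounded, so
\[
\int\min\{f(y\mid x),f(y\mid x')\}\,|g_j(\pi x,y)u|^2\,dy=0 .
\]
By EC3, the minimum is positive almost everywhere on $\{f(\cdot\mid x)>0\}$. This contradicts \eqref{eq:positive}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:saving}(b)}
\label{app:strict}
Suppose that $X_j$ is not a function of $T_j$. We improve the unfolded code of Section~\ref{sec:evaluation} by merging cells that have different labels and nearby centroids.

There are labels $a\ne a'$, a number $\kappa>0$, and a set $F$ with $\P(T_j\in F)>0$ such that, given $T_j=t\in F$, both labels have positive probability and both give $\Lambda_j\succeq\kappa I$. Let $\alpha,\alpha'$ be the conditional probabilities of these labels given $(T_j,X_{-j})$. By EC3,
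\begin{equation}
\E\big[\one_F(T_j)\min(\alpha,\alpha')\big]>0 .
\label{eq:ambiguous}
\end{equation}
Fix $\beta\in(0,\frac12)$ and $\eta\in(0,1)$, and take $\tau$ small. The constants below do not depend on $\beta$, $\eta$, or $\tau$.

\emph{Many cells have the typical size.} For $t\in F$, let $q$ and $q'$ be the quantizers used for the labels $a$ and $a'$. Only finitely many pairs $(q,q')$ occur. Let $p$ be the volume of the cell of $q$ that contains $U_j$, and let $\varrho$ be the root-mean-square distance from that cell to its centroid. Then $p\le C\varrho^k$, because balls minimize the second moment. By \eqref{eq:zupper},
\[
\E\varrho^2\le C\tau^2,\qquad\E\ln(\tau^k/p)\le C .
\]
The first bound gives $\E\ln^+(p/\tau^k)\le C$, and the second then gives $\E\ln^+(\tau^k/p)\le C$. By Markov's inequality, at least half of the cube is covered by cells with $\varrho\le C\tau$ and $c\tau^k\le p\le C\tau^k$.

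Each such cell has half of its volume within $C\tau$ of its centroid. So a ball of radius $\tau$ contains at most $C$ of their centroids. We can therefore select at least $c\tau^{-k}$ of these cells whose centroids are $\tau$-separated modulo $\mathbb Z^k$. Do the same for $q'$.

\emph{Many centroids can be aligned.} Translate the centroids of $q'$ by a uniformly random vector modulo $\mathbb Z^k$. The expected number of pairs of selected centroids, one from each quantizer, within distance $\beta\tau$ is at least $c_0\beta^k\tau^{-k}$, for a constant $c_0>0$. These pairs are disjoint because $\beta<\frac12$. Fix a translation that attains this number, and retain exactly $\lceil c_0\beta^k\tau^{-k}\rceil$ pairs.

Extend the quantizers of all encoders periodically to $\R^k$, with new indices in each period. Translate $q'$ as chosen, and let each encoder $i$ quantize $lU_i$ for a large integer $l$. The periods cut by the boundary have total volume $O(l^{k-1})$. Hence the rate bound of the unfolded code increases by $N\ln l+o(1)$, and its distortion bound is multiplied by $l^{-2}(1+o(1))$. The resulting bound on $\Theta$ is unchanged as $l\to\infty$.

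\emph{Merging.} When $T_j\in F$, merge the two indices of every copy of a retained pair that lies in uncut periods. Call the new index $V_j''$, and reconstruct at one of the two centroids. The old error has mean zero given $(X,V)$, and the change in the estimate is a function of $(X,V)$. That change has size at most $C\beta\tau/l$ and occurs with probability at most $C\beta^k$. So the distortion bound is multiplied by at most $1+C\beta^{k+2}$.

The rate falls by at least $H(V_j\mid V_j'',T_j,X_{-j})$. Merging two values of probabilities $u$ and $u'$ reduces entropy by at least $\min(u,u')$. Given $(T_j,X_{-j})$, each merged pair therefore contributes at least $c(\tau/l)^k\min(\alpha,\alpha')$. By \eqref{eq:ambiguous}, the rate falls by at least $c\beta^k$. Letting $l\to\infty$ and then $\eta\to0$ gives
\[
\Theta\le\Theta_0\,e^{2\Hs(X\mid T)/N}\,(1+C\beta^{k+2})\,e^{-c\beta^k}.
\]
For small $\beta$, this says that $\sigma>0$. \hfill$\blacksquare$

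\section{Proof of Theorem~\ref{thm:saving}(d)}
\label{app:fold}
Fix $j$ and condition on $T_j=t$. Then $w=\Lambda_j/\bar\Lambda_j$ has mean one and lies in $[\frac13,\frac32]$. We first show that
\begin{equation}
\E\big[w(1+u/w)_+^{3/2}\big]\le e^{3u/2}\qquad\text{for all }u\in\R .
\label{eq:dual}
\end{equation}
Under the probability measure weighted by $w$, the variable $z=1/w$ lies in $[\frac23,3]$ and has mean one. Its variance is thus at most $\frac23$. If $u\ge-\frac13$, then $1+uz\ge0$, and the Cauchy--Schwarz inequality bounds the square of the left side of \eqref{eq:dual} by
\[
(1+u)\big((1+u)^2+\tfrac23u^2\big)\le(1+u)^3+(1+u)^2u^2\le\big(1+u+\tfrac13u^2\big)^3\le e^{3u}.
\]
If $u<-\frac13$, the convex function $z\mapsto(1+uz)_+^{3/2}$ vanishes at $z=3$. Since $1+\frac23u\le\frac23e^{u+1/2}$, the left side of \eqref{eq:dual} is at most
\[
\tfrac67\big(1+\tfrac23u\big)_+^{3/2}\le\tfrac67\big(\tfrac23\big)^{3/2}e^{3/4}e^{3u/2}<0.99\,e^{3u/2}.
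\]
This proves \eqref{eq:dual}.

Let $p\ge0$ be a bounded random variable with mean $\bar p>0$, and put $u=\frac23\ln\bar p$. Minimizing a cubic gives
\[
\tfrac w2(p^3-3p)-\tfrac32up\ge-w(1+u/w)_+^{3/2}.
\]
Taking expectations and using \eqref{eq:dual}, we get
\begin{equation}
\tfrac12\E[w(p^3-3p)]\ge\bar p\ln\bar p-\bar p .
\label{eq:cubic}
\end{equation}

For a linearized code, let $p_i$ be the length of the cell $\{u:q_j(X_j,u)=i\}$, and let $H_j(t)=H(V_j\mid T_j=t)$. Then $\sum_ip_i=1$ and $H_j(t)=-\sum_i\bar p_i\ln\bar p_i$. Apply \eqref{eq:cubic} to $p=e^{H_j(t)}p_i$ and sum over $i$. The result is $\E[w\sum_ip_i^3]\ge e^{-2H_j(t)}$.

A uniform variable on a set of length $p_i$ has variance at least $p_i^2/12$. Removing the conditioning, and using \eqref{eq:genie} and Jensen's inequality, we find
\[
\mmse(Z\mid T,V)\ge\frac1{12}\sum_j\E\big[\bar\Lambda_je^{-2H_j(T_j)}\big]\ge\Theta_0\,e^{2(\Delta-\Hs(V\mid T))/n}.
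\]
So $\sigma\le\Hs(X\mid T)-\Delta$, and part (a) gives equality. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:nolimit}}
\label{app:nolimit}
Let $\mathcal F$ be the set of continuous probability densities $\varphi$ on $[0,1]$ that vanish outside $(0,\frac12)$. It is complete in the supremum norm. For $\varphi\in\mathcal F$, put $f(x_1,x_2)=\varphi((x_1-x_2)\bmod1)$. The marginals are uniform, $T=X$ almost surely, and $\Gamma_1=\Gamma_2$ is a positive constant. Thus EC1--2 hold and $\sigma=0$. The constant $e^R\Dhr(R)$ depends continuously on $\varphi$. We exhibit two dense classes with different behavior.

\emph{Class I: $\varphi$ has compact support in $(0,\frac12)$.} Uniform quantizers with $2K$ levels attain $\Dhr$ asymptotically \cite[Thm.~9 and Lemma~10]{MGV}. For large $K$, the difference of their indices modulo $2K$ lies strictly between $0$ and $K$. Send both indices modulo $K$. Each received pair then has exactly two possible preimages, which differ by the shift $(\frac12,\frac12)$. This shift preserves $f$ and $g$. The distortion is therefore unchanged, and the rate falls by at least $\ln2$. Hence $\liminf D^*/\Dhr\le\frac12$.

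\emph{Class II: $\varphi(z)\ge c\min(z,\frac12-z)^{1/2}$ on $(0,\frac12)$ for some $c>0$.} We show that every $\theta$-sequence is localized. Lemma~\ref{lem:converse} and the upper bound in Theorem~\ref{thm:limit} then give $D^*/\Dhr\to1$.

If $x,x'$ are at distance $u\le\frac12$ modulo one, then
\[
v_j(x,x')=\int_0^{1/2-u}\min\{\varphi(z),\varphi(z+u)\}\,|\cos2\pi z-\cos2\pi(z+u)|^2\,dz\ge cu^2\big(\tfrac12-u\big)^{3/2}.
\]
The inequality follows by integrating over the middle third of the range. Fix $\delta$ and let $F=\{x:d_j(x)\le\eps^2/\delta\}$. By \eqref{eq:samecell}, two points of $F$ in one cell satisfy either $u\le C\eps$ or $\frac12-u\le C\eps^{4/3}$, where $C$ depends on $\delta$.

Call a cell \emph{split} if its part in $F$ contains a pair of the second kind. Every point of that part is within $C\eps^{4/3}$ of the antipode of one member of the pair. So the part has length $O(\eps^{4/3})$. For fixed $L$, its conditional probability given $B_j$ is $O(\eps^{1/3})$, except possibly in the last grid interval. By \eqref{eq:bounded}, $H(M_j,\one_F(X_j)\mid B_j)=O(1)$. The parts in $F$ of all split cells therefore have total probability $O(1/\ln(1/\eps))$.

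Remove these parts from $F$, together with all points within $C\eps$ of a grid point or of $1$. On the remaining set, $M_j$ determines $B_j$. Its complement has probability at most $\delta+2C/L+o(1)$. Lemma~\ref{lem:fano} gives localization, on letting $L\to\infty$ and then $\delta\to0$.

\emph{Baire's theorem.} Class I is dense in $\mathcal F$, by cutting off near the endpoints and renormalizing. Class II is dense, by mixing with any one of its members.

For fixed $R$ and $\eta>0$, all sufficiently close $\varphi,\varphi'\in\mathcal F$ satisfy
\begin{equation}
D^*_{\varphi'}(R+\eta)\le D^*_\varphi(R)+\eta .
\label{eq:continuity}
\end{equation}
To see this, take a quantizer of rate at most $R$ and merge all but the $m$ most probable cells of each encoder. This does not increase the rate, and it adds $O(R/\ln m)$ to the distortion. For quantizers with at most $m+1$ cells per encoder, rate and distortion are uniformly continuous in the source law under total variation.

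For an integer $r$, consider the two sets
\[
\{\varphi:D^*(R)<0.6\,\Dhr(R)\text{ for some }R>r\},\qquad
\{\varphi:D^*(R)>0.9\,\Dhr(R)\text{ for some }R>r\}.
\]
By \eqref{eq:continuity}, their interiors contain Classes I and II respectively. By Baire's theorem, some $\varphi$ lies in both sets for every $r$ and for both rate constraints. For this $\varphi$,
\[
\liminf_{R\to\infty}\frac{D^*(R)}{\Dhr(R)}\le0.6<0.9\le\limsup_{R\to\infty}\frac{D^*(R)}{\Dhr(R)} .
\]
\hfill$\blacksquare$

\end{document}
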